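\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aaff}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Gfrak}{\mathfrak{G}}
\newcommand{\Lfrak}{\mathfrak{L}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Pfrak}{\mathfrak{P}}
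\newcommand{\Vfrak}{\mathfrak{V}}
\newcommand{\Kup}{\mathsf{K}}
\newcommand{\Zup}{\mathsf{Z}}
\newcommand{\Cnt}{\mathrm{C}}
\newcommand{\Cord}{\mathrm{C}_{\mathrm{ord}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\virt}{\mathrm{virt}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Tangent curves to arbitrary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rational curves with prescribed tangency to a divisor with convex line bundle are cut out, in the space of ordinary stable maps, by a section of a vector bundle. The logarithmic virtual class pushes forward to the localised Euler class of this section. This extends the virtual push-forward formula of Barrott--Nabijou to all contact orders and all such divisors, whether smooth, singular or non-reduced. The formula fails in positive genus, and it fails without convexity. We apply it to determine all the refined maximal contact invariants of a toric surface with nef boundary. For a plane cubic degenerating to a triangle we obtain a closed formula in every multi-degree, prove the hypergeometric and integrality conjectures of Barrott--Nabijou, and find the limits of the $2178$ tangent quartics.
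\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent When a smooth hypersurface degenerates to a singular hypersurface $D \subseteq X$, the rational curves tangent to it degenerate too. Barrott and Nabijou \cite{BN} construct a virtual class on a space containing the limits. Its pieces refine the logarithmic Gromov--Witten invariants of the general fibre, and record where the tangent curves go.

Their tool for computing these pieces is a virtual push-forward formula \cite[Theorem~B]{BN}, valid in genus zero when $\OO_X(D)$ is convex. It has three further hypotheses. The divisor must be the central fibre of a degeneration with smooth total space. There must be a single marking, of maximal tangency. Finally, a rational curve of small class which is not contained in $D$ must meet it at least twice \cite[Assumption~4.2]{BN}. The last condition forces every logarithmic map into $D$.

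We remove all three hypotheses and identify the obstruction bundle. We then use it to compute the refined invariants in all degrees.

\subsection{Virtual push-forward formula (\S\ref{sec: pushforward})}
Let $X$ be a smooth projective variety and $D$ any effective divisor, with equation $s_D$. Assume that $\OO_X(D)$ is \emph{convex}, that is, of non-negative degree on every rational curve. Let $\Xcal$ denote $X$ with the rank one logarithmic structure defined by $(\OO_X(D),s_D)$. For smooth $D$ this is the divisorial structure. For a degenerate fibre it is the structure used in \cite{BN}.

Fix a class $\beta$ and contact orders $\mu_1,\ldots,\mu_n \geq 0$ with sum $w = D\cdot\beta$. Let
\[ \iota \colon \Kup^{\log}(\Xcal) \to \Kup(X) = \Kup_{0,n}(X,\beta) \]
be the forgetful morphism from genus zero logarithmic stable maps to ordinary stable maps. The source has a virtual class (\S\ref{sec: virtual class}). It is the usual one if $D$ is smooth, and that of \cite{BN} if $D$ is a fibre of a hypersurface degeneration.

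\begin{introthm}\label{thm: A}
There is a vector bundle $F$ of rank $w$ on $\Kup(X)$ and a morphism $\tau \colon \pi_\star f^\star \OO_X(D) \to F$, depending only on $\OO_X(D)$ and $\mu$, with the following properties. The morphism $\iota$ factors through a finite surjection onto the zero scheme $\Zup$ of the section $\tau(f^\star s_D)$, and
\[ \iota_\star [\Kup^{\log}(\Xcal)]^{\virt} = \e\big(F,\tau(f^\star s_D)\big) \cap [\Kup(X)]^{\virt} \quad \text{in } \mathrm{A}_\star(\Zup). \]
\end{introthm}

Here $\e(F,\cdot)$ is the localised Euler class. The identity holds on $\Zup$, so it computes the contribution of each connected component of $\Zup$ separately. The bundle $F$ is the reflexive hull of the image of the jet map at the markings, formed on a universal smooth stack. Neither genus zero nor convexity can be dropped (\S\ref{sec: sharp}).

\subsection{Maximal contact and positivity (\S\ref{sec: maximal})}
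For maximal tangency the construction has a differential interpretation.

\begin{introthm}\label{thm: B}
Suppose that $\mu = (w,0,\ldots,0)$ with $w>0$.
\begin{enumerate}
\item We have $F = \pi_\star ( f^\star \OO_X(D) \otimes \omega_\pi(x_1))$, and $\tau$ is induced by the unique relative connection on $f^\star\OO_X(D)$ with values in $\omega_\pi(x_1)$.
\item If $\OO_X(D)$ is globally generated then $F$ is nef. If also $X$ is homogeneous, then the part of $\iota_\star[\Kup^{\log}(\Xcal)]^{\virt}$ on any connected component of $\Zup$ has non-negative degree against every product of nef divisor classes from $\Kup(X)$.
\end{enumerate}
\end{introthm}

\subsection{Toric boundaries (\S\ref{sec: toric})}\label{sec: intro toric}
Now let $X$ be a smooth projective toric surface whose boundary $\Delta$ is nef. Take $D=\Delta$ and one marking of maximal tangency. The universal cover of $\Delta$ is a chain of rational curves $\widetilde D_i$ for $i \in \Z$, with nodes $p_j = \widetilde D_j \cap \widetilde D_{j+1}$. Every map in $\Zup$ lifts to this chain. It therefore has a \emph{lifted degree} $\bd = (d_i)_{i \in \Z}$, defined up to deck transformations. Let $\Cnt(\bd)$ be the contribution of the maps of lifted degree $\bd$, with the convention $\Cnt(\bd)=0$ when $w=0$. These numbers refine the multi-degree contributions of \cite{BN}.

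Let $s_i$ be the self-intersection of the image of $\widetilde D_i$. Let $\ell_j$ be the sum of the two tangent weights of $X$ at the image of $p_j$. Write $\wedge$ for the determinant on the character lattice, oriented so that $\ell_{i-1}\wedge \ell_i = s_i+2$.

\begin{introthm}\label{thm: C}
The series $\Phi_i = \exp \sum_{\bd} d_i \Cnt(\bd) Q^{\bd}$ form the unique solution of
\begin{equation}\label{eqn: system}
\Phi_i = \prod_{j < i \leq k} (1 - u_{j+1}u_{j+2}\cdots u_k)^{-\ell_j \wedge \ell_k}, \qquad u_i = Q_i\, \Phi_{i-1}\Phi_i^{s_i}\Phi_{i+1} \qquad (i \in \Z).
\end{equation}
\end{introthm}

\subsection{The plane cubic (\S\ref{sec: plane})}
Our main example is that of \cite{BN}: a smooth cubic $E \subseteq \PP^2$ degenerating to the triangle $\Delta$. Write $\Cord(d_0,d_1,d_2)$ for the contribution of the maps with the given degrees over the three lines. Let $\chi(m) = 0,1,-1$ for $m \equiv 0,1,2 \bmod 3$.

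\begin{introthm}\label{thm: D}
For $d = d_0+d_1+d_2>0$, reading the indices of the $u_i$ modulo $3$, we have
\begin{equation}\label{eqn: closed}
\Cord(d_0,d_1,d_2) = \frac{1}{d^2}\, [u_0^{d_0}u_1^{d_1}u_2^{d_2}] \prod_{j=0}^2 \prod_{m \geq 1} (1-u_{j+1}\cdots u_{j+m})^{-3dm\chi(m)}.
\end{equation}
The conjectures of \cite[\S 5.5]{BN} hold. That is, $\Cord(d,0,0) = \frac{1}{d^2}\binom{4d-1}{d}$, and
\begin{gather}
\label{eqn: two lines} \Cord(d_1,d_2,0) = \frac{6}{d_1d_2}\binom{4d_1+2d_2-1}{d_1-1}\binom{4d_2+2d_1-1}{d_2-1} \qquad (d_1,d_2 \geq 1),\\
\label{eqn: integrality} \gcd(d_0,d_1,d_2)^2 \cdot \Cord(d_0,d_1,d_2) \in \Z_{\geq 0}.
\end{gather}
\end{introthm}

We finish with two results on embedded curves. If $\sum d_i$ and $\sum i d_i$ are coprime, then $\Cnt(\bd)$ counts integral tangent curves with their scheme-theoretic multiplicities (Proposition~\ref{prop: coprime}). We also complete the degree $4$ degeneration picture, which was left open in \cite[\S 5.6]{BN} (Proposition~\ref{prop: quartics}). For $d \geq 5$ and non-coprime lifted degrees we do not separate the embedded curves from the multiple covers and reducible curves.

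\subsection{Relation to earlier work}
The formula for $\Cord(d,0,0)$ is a theorem of van Garrel, Nabijou and Schuler \cite{vGNS}, who identify this number with an invariant of a nodal cubic. We know of no earlier proof of \eqref{eqn: two lines} or \eqref{eqn: integrality}.

For very ample $D$, the locus underlying $\Zup$ is Gathmann's space of relative maps \cite{Gat}. He computes its class by a recursion with boundary corrections. For smooth $D$, pushing Theorems~\ref{thm: A} and \ref{thm: B}(1) forward to $\Kup(X)$ recovers the local-logarithmic correspondence of \cite{vGGR}, in the strong form observed by Fan--Wu and Tseng--You (see \cite{BNTY}). Our applications need the section as well as the Euler class, since it is the section which distributes the class among the components.

The graph sums of \S\ref{sec: toric} are those of genus zero local Gromov--Witten theory, with one parameter for each toric curve. The topological vertex expresses such series as logarithms of sums over partitions \cite{LLLZ}, whose integrality was studied by Konishi \cite{Kon}. We evaluate them instead by Givental's method of residue recursions and exponential factors \cite{Giv}. On the diagonal $Q_i=Q$ for $\PP^2$, the system \eqref{eqn: system} becomes $Q = u\prod_m (1-u^m)^{9m\chi(m)}$. This modular product, and its relation to local mirror symmetry, appear in \cite{Sti}.

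\subsection{User's guide and conventions}
The hypotheses become stronger from one section to the next, and are recalled at the start of each. We work over $\mathbb{C}$, with rational Chow groups. Universal curves and maps are denoted by $\pi$ and $f$. Intersection theory on an Artin stack is carried out on a sufficiently large open substack of finite type.

\section{The tangency bundle and virtual push-forward}\label{sec: pushforward}

\noindent In this section $\OO_X(D)$ is convex and $\mu$ is arbitrary. We construct $F$ universally and then pull it back.

\subsection{Universal setup}
Let $\Pfrak$ be the stack of $n$-marked prestable curves of genus zero with a line bundle $\Lcal$ of total degree $w$ and non-negative degree on each component. It is smooth over $\Mfrak_{0,n}$, so the locus $\Pfrak^\circ$ of smooth curves is dense. Put
\[ V = \pi_\star \Lcal, \qquad \Lambda = \pi_\star \Lcal(-\textstyle\sum \mu_i x_i) \subseteq V, \qquad F = (V/\Lambda)^{\vee\vee}, \]
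and let $\tau \colon V \to F$ be the natural map. The sheaf $V$ is locally free of rank $w+1$ and commutes with base change. Let $\Vfrak$ be its total space. Over $\Pfrak^\circ$ the sheaf $\Lambda$ is a line subbundle of $V$. Let $\Gfrak \subseteq \Vfrak$ be the reduced closure of the total space of this subbundle.

\begin{proposition}\label{prop: bundle}
The sheaf $F$ is locally free of rank $w$. Viewed as a section of $F$ over $\Vfrak$, the map $\tau$ has zero scheme $\Gfrak$. In particular it is a regular section.
\end{proposition}

\begin{proof}
We work \'etale locally near a point $b$ of a connected smooth chart $B \to \Pfrak$, with curve $\Ccal \to B$. Let $\Gamma$ be the dual tree of $\Ccal_b$. The smoothing parameters $t_e$ of the nodes are part of a regular system of parameters at $b$.

Over $t_e=0$ the curve is the union of two Cartier divisors $\Ccal_e^+,\Ccal_e^- \subseteq \Ccal$, one on each side of the node. Label them so that $\Lcal(-\sum \mu_i x_i)$ has degree $\alpha_e \geq 0$ on the fibres of $\Ccal_e^-$. Let $e^+,e^-$ be the corresponding ends of $e$. On $\Ccal_b$ the bundle $\OO(\Ccal_e^+)$ has degree $1$ on $e^-$, degree $-1$ on $e^+$ and degree $0$ elsewhere. Hence $\Lcal(-\sum\mu_i x_i)$ and $\OO(\sum \alpha_e \Ccal_e^+)$ have the same multi-degree. As the genus is zero, they are isomorphic after shrinking $B$. So $\Lcal$ has a section $\sigma$ with
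\[ \operatorname{div}\sigma = \sum_i \mu_i x_i + \sum_e \alpha_e \Ccal_e^+. \]
Any section of $\Lambda$ is $g\sigma$ for a function $g$ on $B$ which is regular away from the divisors $t_e=0$. Since $\sigma$ does not vanish identically on $\Ccal_e^-$, the function $g$ is regular everywhere. Thus $\sigma$ generates $\Lambda$, and we have an exact sequence
\begin{equation}\label{eqn: syzygy}
0 \to F^\vee \to V^\vee \xrightarrow{\ \sigma\ } I \to 0
\end{equation}
for an ideal $I \subseteq \OO_B$.

Because $V$ commutes with base change, $I$ is the smallest ideal such that $\sigma$ is a section of $I\cdot\Lcal$. For a vertex $v$ let $m_v = \prod t_e^{\alpha_e}$, the product over those $e$ having $v$ on their positive side. At a general point of the component $v$, the section $\sigma$ is a unit times $m_v$. At every point of $\Ccal_b$ it is divisible by some $m_v$; at the node $e$ take $v = e^-$. Therefore $I$ is generated near $b$ by the $m_v$. These satisfy $m_{e^+} = t_e^{\alpha_e}m_{e^-}$.

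Let $M$ be the module with a generator $h_v$ for each vertex and a relation
\begin{equation}\label{eqn: relations}
h_{e^+} = t_e^{\alpha_e} h_{e^-}
\end{equation}
for each edge. It surjects onto $I$. We claim that $Y = \Spec \Sym M$ is integral. There is one more generator than there are relations, so every component of $Y$ has dimension at least $\dim B+1$. For a set $A$ of edges, let $B_A \subseteq B$ be the locus where $t_e^{\alpha_e}=0$ exactly for $e \in A$. It is empty or of codimension $|A|$. Over $B_A$, the relations indexed by $e \notin A$ leave one free variable for each of the $|A|+1$ components of $\Gamma\setminus A$. If $A \neq \emptyset$ then at least one of these variables must vanish, so $\dim Y|_{B_A} \leq \dim B$. Over $B_\emptyset$ the scheme $Y$ is a line bundle. It follows that $Y$ is an irreducible, generically reduced complete intersection, and hence integral.

In particular $M$ is torsion-free of rank one, so $M = I$. Comparing ranks shows that \eqref{eqn: relations} is a free resolution of $I$ of length one. By \eqref{eqn: syzygy}, $F^\vee$ is locally free of rank $w$. The zero scheme of $\tau$ is $\Spec\Sym(V^\vee/F^\vee) = Y$. This is integral and agrees with $\Lambda$ over $\Pfrak^\circ$, so it equals $\Gfrak$.
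\end{proof}

\begin{remark}
The complex \eqref{eqn: relations} is a cellular resolution in the sense of \cite{BS}. Its equations are the tropical continuity relations, and the class $V-F$ takes the place of the class $\mathrm{LogOb}$ of \cite{BN}. The stack $\Gfrak$ need not be normal: one of its local equations is $h_1t_1^3 = h_2t_2^3$. So the monoid presented by \eqref{eqn: relations} can require saturation. For this reason we compare classes along a finite map, and we do not use the identification of moduli spaces in \cite[\S\S 4.2--4.3]{BN}.
\end{remark}

\subsection{The virtual class}\label{sec: virtual class}
The stack $\Vfrak$ is open in the stack of prestable maps to $\Acal = [\Aaff^1/\mathbb{G}_m]$. The divisor $D$ defines a strict morphism $\Xcal \to \Acal$, and by convexity a morphism
\[ \kappa \colon \Kup(X) \to \Vfrak, \qquad f \mapsto (f^\star\OO_X(D), f^\star s_D). \]
We use $\kappa$ to pull back $F$ and $\tau$. The tangent complex $\mathbf{T}_{X|\Acal}$ is perfect in degrees $[0,1]$ and lies in an exact triangle
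\begin{equation}\label{eqn: triangle}
\mathbf{T}_{X|\Acal} \to \mathrm{T}_X \to [\OO_X \xrightarrow{s_D} \OO_X(D)] \xrightarrow{[1]}
\end{equation}
whose third term is in degrees $-1,0$. Convexity gives $\mathbb{H}^2(C,f^\star \mathbf{T}_{X|\Acal})=0$ for every genus zero stable map. So the canonical obstruction theory $(\mathbf{R}\pi_\star f^\star \mathbf{T}_{X|\Acal})^\vee$ of $\kappa$ \cite{Web} is perfect, and defines a virtual pullback $\kappa^!$ \cite{Man}. The triangle \eqref{eqn: triangle} gives a compatible triple for $\Kup(X) \to \Vfrak \to \Mfrak_{0,n}$, whence $\kappa^![\Vfrak] = [\Kup(X)]^{\virt}$.

Let $\nu \colon \Lfrak \to \Vfrak$ be the stack of minimal logarithmic maps to $\Acal$ with contact orders $\mu$ and underlying map in $\Vfrak$. It is logarithmically smooth \cite{AW}. By strictness $\Kup^{\log}(\Xcal) = \Kup(X)\times_{\Vfrak}\Lfrak$. We set
\[ [\Kup^{\log}(\Xcal)]^{\virt} = \kappa^![\Lfrak]. \]
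For smooth $D$ this is the usual class \cite{AW}.

Suppose that $D$ is the fibre over $t$ of a smooth divisor in $X \times \Aaff^1$. By \cite[\S 2]{BN}, the class constructed there is the Gysin restriction to $t$ of the usual class for the total space. The triangle $\mathbf{T}_{X|\Acal} \to \mathbf{T}_{X\times\Aaff^1|\Acal}|_X \to \OO_X$ gives a compatible triple for $\Kup(X) \to \Kup(X)\times\Aaff^1 \to \Vfrak$. By functoriality of virtual pullbacks, this restriction is $\kappa^![\Lfrak]$.

\begin{proof}[Proof of Theorem~\ref{thm: A}]
For projective targets $\iota$ is finite and representable \cite[Theorem~1.2.1]{Che}. Apply this to the pairs $(\PP^a\times\PP^b, H \times \PP^b)$, with $H$ a hyperplane. Their logarithmic tangent bundles are globally generated, so the morphisms $\kappa$ are smooth. They cover $\Vfrak$: given a point $(C,\Lcal,\sigma)$, extend $\sigma$ to a generating set of sections of $\Lcal$ and embed $C$ in some $\PP^b$. By descent, $\nu$ is finite and representable.

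The locus in $\Lfrak$ with trivial logarithmic structure is open and dense. It parametrises smooth curves with a section of $\Lcal$ whose divisor is $\sum\mu_i x_i$. So $\nu$ maps it isomorphically to a dense open substack of $\Gfrak$. Since $\Lfrak$ is reduced, $\nu$ factors through a finite surjection onto $\Gfrak$, and $\nu_\star[\Lfrak] = [\Gfrak]$.

By Proposition~\ref{prop: bundle} we have $\Zup = \kappa^{-1}(\Gfrak)$ and $[\Gfrak] = \e(F,\tau)\cap[\Vfrak]$. Virtual pullbacks commute with projective push-forwards and with Gysin maps \cite[\S 4]{Man}. Therefore
\[ \iota_\star \kappa^![\Lfrak] = \kappa^![\Gfrak] = \e\big(F,\tau(f^\star s_D)\big)\cap\kappa^![\Vfrak] \quad\text{in } \mathrm{A}_\star(\Zup). \qedhere \]
\end{proof}

\subsection{The remaining hypotheses}\label{sec: sharp}
When $w=0$ the two moduli spaces have the same virtual dimension. Any formula as in Theorem~\ref{thm: A} then says that $\iota$ preserves virtual classes. This fails in both of the following examples.

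\begin{example}[Non-convex divisors]
Let $D$ be the $(-2)$-curve in $X=\mathbb{F}_2$, let $\beta=-K_X$, and impose $7$ point conditions. The absolute invariant is $12$, by deformation to $\PP^1\times\PP^1$. The logarithmic invariant is enumerative, because $\mathrm{T}_X(-\log D)$ is convex, and it equals $10$ \cite{AB}.
\end{example}

\begin{example}[Positive genus]
Let $D$ be a point of $X=\PP^1$, and take $\beta=0$, $n=1$ and any genus $g\geq 1$. Both spaces equal $\overline{\mathcal{M}}_{g,1}\times\PP^1$. Their virtual classes are $\e(\mathbb{E}^\vee\boxtimes\OO(1))$ and $\e(\mathbb{E}^\vee\boxtimes\OO(2))$, where $\mathbb{E}$ is the Hodge bundle. These differ because $c_{g-1}(\mathbb{E})\neq 0$.
\end{example}

\section{Maximal contact and positivity}\label{sec: maximal}

\noindent We now assume that $\mu=(w,0,\ldots,0)$ with $w>0$, and write $x=x_1$.

\subsection{The canonical connection}
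Over $\Pfrak$, consider relative connections $\Lcal \to \Lcal\otimes\omega_\pi(x)$ for the derivation $\OO \to \Omega_\pi \to \omega_\pi(x)$. They form a torsor under $\omega_\pi(x)$. In genus zero $\mathbf{R}\pi_\star\omega_\pi(x)=0$, so there is exactly one such connection $\nabla$.

\begin{lemma}\label{lem: horizontal}
Let $\sigma$ be a horizontal section on a fibre $C$, which is non-zero on a component $C'$. Let $q \in C'$ be $x$, or else the node leading towards $x$. Then $\sigma$ has no zeros on $C'\setminus\{q\}$, and every subcurve attached to $C' \setminus \{q\}$ has $\Lcal$-degree zero.
\end{lemma}

\begin{proof}
The residues of $\nabla$ on a component sum to minus the degree of $\Lcal$, and they are opposite on the two branches of a node. So the residue on $C'$ at a node other than $q$ is the degree of the subcurve attached there, which is non-negative. At all other points of $C' \setminus\{q\}$ the residue is zero. The order of $\sigma|_{C'}$ at any point is minus the residue, and is also non-negative.
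\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: B}(1)]
On each fibre $H^1(\Lcal\otimes\omega(x)) = H^0(\Lcal^{-1}(-x))^\vee=0$. So $F' = \pi_\star(\Lcal\otimes\omega_\pi(x))$ is a vector bundle of rank $w$ on $\Pfrak$, commuting with base change. On a smooth curve, a section with divisor $wx$ is horizontal for a connection with a simple pole at $x$, which must be $\nabla$. Thus $\nabla \colon V \to F'$ kills $\Lambda$, and factors through a map $F \to F'$.

Consider a fibre with at most one node. We claim that its space of horizontal sections has dimension at most one. This is clear for a smooth curve. Otherwise write $C = C_0\cup C_1$ with $x \in C_0$. If $\deg \Lcal|_{C_1}>0$, then horizontal sections vanish on $C_0$ by Lemma~\ref{lem: horizontal}. If $\deg\Lcal|_{C_1}=0$, then $\nabla$ has no pole at the node, and a horizontal section is determined by its value there. This proves the claim.

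Hence $F \to F'$ is surjective outside codimension two. It is a map of vector bundles of equal rank on a smooth stack, so its determinant vanishes nowhere.
\end{proof}

Taking the residue at $x$ and using Serre duality, we obtain an exact sequence
\begin{equation}\label{eqn: residue}
0 \to \pi_\star(\Lcal\otimes\omega_\pi) = (\mathrm{R}^1\pi_\star\Lcal^{-1})^\vee \to F \to x^\star\Lcal \to 0.
\end{equation}

\subsection{Positivity}
We use two classical results. If $g \colon Y \to B$ is a fibration of a smooth projective variety over a smooth curve, then $g_\star\omega_{Y/B}$ is nef \cite{Fuj}. In a nef bundle of rank $k$ on a projective variety, every irreducible closed cone of dimension $k$ has non-negative intersection number with the zero section \cite[\S 8.2]{Laz}.

\begin{proof}[Proof of Theorem~\ref{thm: B}(2)]
Let $\pi\colon\Ccal \to B$ be a family of genus zero prestable curves over a smooth projective curve, with a marking $x$ and a globally generated line bundle $\Lcal$. We show that $\pi_\star(\Lcal\otimes\omega_\pi(x))$ is nef. We may make a finite base change.

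If the generic fibre is singular, write $\Ccal = \Ccal'\cup\Ccal''$, glued along a section $q$, with $x$ in $\Ccal'$. Tensor the sequence
\[ 0 \to \omega_{\Ccal'/B}(x) \to \omega_{\Ccal/B}(x) \to \omega_{\Ccal''/B}(q) \to 0 \]
with $\Lcal$ and push forward. The result is exact, and extensions of nef bundles are nef. By induction we may assume that the generic fibre is smooth. After a crepant resolution we may assume that $\Ccal$ is smooth.

If $\Lcal$ has fibre degree zero then our bundle is zero. Otherwise, by \eqref{eqn: residue}, it suffices to treat $\pi_\star(\Lcal\otimes\omega_\pi)$. Let $Y \to \Ccal$ be the double cover branched over a smooth member of $|\Lcal^{2}|$. Then $\pi_\star(\Lcal\otimes\omega_\pi)$ is a summand of the push-forward of $\omega_{Y/B}$, so it is nef. This proves that $F$ is nef.

If $X$ is homogeneous, then $\Kup(X)$ is smooth of the expected dimension, with projective coarse space. Each of its components has a finite surjective cover by a projective variety, and we may compute signs on this cover. There the localised Euler class is obtained by intersecting the normal cone of the zero scheme with the zero section of $F$. Given nef line bundles $N_1,\ldots,N_k$, where $k$ is the virtual dimension, regard this cone as lying in the nef bundle $F\oplus N_1\oplus\cdots\oplus N_k$. Each irreducible component of the cone then contributes non-negatively.
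\end{proof}

\section{Component contributions for toric boundaries}\label{sec: toric}

\noindent We adopt the setup of \S\ref{sec: intro toric}. We first write $\Cnt(\bd)$ as a sum over trees. We then characterise the tree sums by their poles in an auxiliary variable, and construct hypergeometric series with the same poles.

Let $T$ be the torus of $X$, and $\KK$ the fraction field of its equivariant Chow ring of a point. Let $\lambda_i$ be the tangent weight of $\widetilde D_i$ at $p_{i-1}$. Then
\begin{equation}\label{eqn: weights}
\lambda_{i-1}+s_i\lambda_i+\lambda_{i+1}=0, \qquad \lambda_i\wedge\lambda_{i+1}=1, \qquad \ell_j=\lambda_{j+1}-\lambda_j, \qquad \ell_{i-1}-\ell_i=(s_i+2)\lambda_i.
\end{equation}
Put $\varepsilon_j = \lambda_j\lambda_{j+1}\ell_j$. This is the Euler class of $\mathrm{T}_X\oplus\OO_X(-\Delta)$ at $p_j$. The contact order of a map of lifted degree $\bd$ is $w(\bd)=\sum (s_i+2)d_i$.

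\subsection{Decomposition by lifted degree}
Let $w>0$. We check that the points of $\Zup$ are exactly the stable maps to $\Delta$. Such maps clearly lie in $\Zup$. Conversely, suppose that $f^\star s_\Delta$ is horizontal and non-zero on a component $C'$. By Lemma~\ref{lem: horizontal}, $f$ sends $C'\setminus\{q\}\cong\Aaff^1$ to $T$, and so contracts $C'$ to a point of $T$. The same then applies to the neighbouring components. Hence $f$ is constant, a contradiction.

The source curves are simply connected, so they lift to the chain. Only finitely many lifted degrees occur for given $\beta$, up to deck transformations. Each defines a closed subset of $\Zup$, being the image of a space of stable maps to a finite chain. These subsets are disjoint, hence open, and $\Cnt(\bd)$ is well-defined. It vanishes unless the support of $\bd$ is an interval.

\subsection{Localisation scheme}
A \emph{localisation graph} of degree $\bd\neq 0$ is a tree with vertices labelled by the points $p_j$. Each edge joins vertices labelled $p_{i-1}$ and $p_i$ for some $i$, and has a degree $m \geq 1$. The degrees of the edges over $\widetilde D_i$ sum to $d_i$. We give the two flags of such an edge the values $\xi=m/\lambda_i$ at $p_{i-1}$ and $\xi=-m/\lambda_i$ at $p_i$. The edge has the factor
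\begin{equation}\label{eqn: edge}
E_i(m) = \frac{1}{m\lambda_i^2}\binom{a-1}{m-1}\binom{c-1}{m-1}, \qquad a = \frac{m\lambda_{i-1}}{\lambda_i}, \quad c = \frac{m\lambda_{i+1}}{\lambda_i}.
\end{equation}
A vertex over $p_j$ with flags $\xi_1,\ldots,\xi_k$ has the factor
\begin{equation}\label{eqn: vertex}
\varepsilon_j^{k-1}\,\xi_1\cdots\xi_k\,(\xi_1+\cdots+\xi_k)^{k-3}.
\end{equation}
The weight of a graph is the product of its factors divided by the order of its automorphism group. Let $\mathrm{N}(\bd)$ be the sum of the weights in degree $\bd$.

Given a sequence $\gamma=(\gamma_j)$ in $\KK$, \emph{marking} a vertex by $\gamma$ means multiplying \eqref{eqn: vertex} by $\gamma_j$ and raising the last exponent by one. Summing over the choice of marked vertex multiplies the weight of a graph by
\[ \gamma\cdot\bd = \sum_i d_i\,\frac{\gamma_{i-1}-\gamma_i}{\lambda_i}. \]
By \eqref{eqn: weights} we have $1\cdot\bd=0$ and $\ell\cdot\bd=w(\bd)$.

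\begin{lemma}\label{lem: localisation}
We have $\Cnt(\bd) = -w(\bd)\,\mathrm{N}(\bd)$.
\end{lemma}

\begin{proof}
We may assume that $w=w(\bd)>0$. Linearise $\OO_X(\Delta)$ so that $s_\Delta$ is invariant. Its weight at $p_j$ is then $\ell_j$. The connection is equivariant by uniqueness, so the section $\nabla f^\star s_\Delta$ is invariant. Apply its localised Euler class to the virtual localisation formula for $[\Kup(X)]^{\virt}$ \cite{GP}. All fixed loci lie in $\Zup$. By Theorem~\ref{thm: A}, $\Cnt(\bd)$ is therefore the sum of $\int \e(F)/\e(N^{\virt})$ over the fixed loci of lifted degree $\bd$. These are indexed by localisation graphs of degree $\bd$ with a marked vertex. By \eqref{eqn: residue},
\[ \e(F) = -\operatorname{ev}_x^\star c_1(\OO_X(\Delta))\cdot(-1)^w\,\e\big(\mathrm{R}^1\pi_\star f^\star\OO_X(-\Delta)\big). \]

Now use the normalisation sequence for $\mathrm{T}_X\oplus\OO_X(-\Delta)$, as in \cite[\S 4]{GP}. A $k$-valent vertex contributes $\varepsilon_j^{k-1}\int_{\overline{\mathcal{M}}_{0,k}}\prod_l(\xi_l^{-1}-\psi_l)^{-1}$. This is \eqref{eqn: vertex}, and the same formula covers the unstable cases. By the string equation, the evaluation class marks a vertex by $\ell$. We distribute the sign $(-1)^w$ among the edges. Writing $\hbar=\lambda_i/m$ and $s=s_i$, an edge then contributes
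\[ \frac{(-1)^{(s+2)m}}{m}\cdot\frac{\prod_{t=1-m}^{(s+1)m-1}\big(-(c+t)\hbar\big)}{(-1)^m\, m!^2\,\hbar^{2m}\ \prod_{t=0}^{sm}\big((c+t)\hbar\big)}. \]
The numerator comes from $\OO_X(-\Delta)$, and the denominator from the tangent and normal bundles of the toric curve. Here $\prod_{t=p}^{q}$ means $(\prod_{t=q+1}^{p-1})^{-1}$ if $q<p-1$. Cancelling and using $c+sm=-a$ gives \eqref{eqn: edge}.
\end{proof}

\subsection{Admissible systems}
A given coefficient of \eqref{eqn: system} involves only finitely many variables. After re-indexing, we may therefore set $Q_i=0$ unless $1\leq i\leq r$. We work with power series in $r$ variables whose coefficients are rational functions of $\zeta$ over $\KK$. Poles and residues are taken coefficient by coefficient.

\begin{definition}
Let $q_1,\ldots,q_r$ and $U_0,\ldots,U_r$ be series over $\KK$ without constant term. A system $(S_0,\ldots,S_r)$ is \emph{admissible}, with parameters $q$ and exponents $U$, if the following hold.
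\begin{enumerate}
\item Each $e^{-\zeta U_j}S_j$ is regular at $\zeta=\infty$.
\item Let $1\leq i\leq r$ and $m\geq1$, and let $(j,j',\zeta_0)$ be $(i,i-1,m/\lambda_i)$ or $(i-1,i,-m/\lambda_i)$. Then $S_j$ has at most a simple pole at $\zeta_0$, with
\begin{equation}\label{eqn: recursion}
\Res_{\zeta=\zeta_0}S_j = -\zeta_0^2\,\varepsilon_j\,E_i(m)\,q_i^m\,S_{j'}(\zeta_0).
\end{equation}
The $S_j$ have no other finite poles.
\end{enumerate}
\end{definition}

Since consecutive weights $\lambda_i$ are linearly independent, $S_{j'}$ is regular at $\zeta_0$ in \eqref{eqn: recursion}.

\begin{lemma}\label{lem: uniqueness}
If $(S_j)$ is admissible as above, then $(e^{-\zeta U_j}S_j)$ is determined by the values $S_j(0)$ and the series $q_i\exp((U_{i-1}-U_i)/\lambda_i)$.
\end{lemma}

\begin{proof}
This system is admissible with the stated series as parameters, and with exponents zero. A rational function which is regular at $0$ and $\infty$ is determined by its principal parts and its value at $0$. By \eqref{eqn: recursion}, the principal parts in each degree are determined by the terms of lower degree.
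\end{proof}

Define $S_j^\gamma$ as the sum, weighted by $Q^{\bd}$, over localisation graphs with a root over $p_j$ and a vertex marked by $\gamma$. At the root we replace \eqref{eqn: vertex} by
\begin{equation}\label{eqn: root}
\zeta\,\varepsilon_j^{k}\,\xi_1\cdots\xi_k\,(\zeta+\xi_1+\cdots+\xi_k)^{k-2}.
\end{equation}
The root may itself be marked, with the same rule as before. We include the graph with no edges, which contributes $\gamma_j$.

\begin{proposition}\label{prop: A side}
The system $(S_j^\gamma)$ is admissible, with parameters $Q_i$ and exponents independent of $\gamma$. Moreover
\[ S_j^{1} = 1+O(\zeta^2), \qquad S_j^{\ell} = \ell_j-\zeta\,\ell_j\,(\lambda_j\log\Phi_{j+1}-\lambda_{j+1}\log\Phi_j)+O(\zeta^2). \]
\end{proposition}

\begin{proof}
Let $A_\xi$ be $\varepsilon_j\xi$ times the total weight of the unmarked branches which can be attached to the root by a flag of value $\xi$. Let $U_j$ solve $U_j=\sum_\xi A_\xi e^{\xi U_j}$. Lagrange inversion gives
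\[ \sum_{k\geq0}\frac{1}{k!}\sum_{\xi_1,\ldots,\xi_k}A_{\xi_1}\cdots A_{\xi_k}(z+\xi_1+\cdots+\xi_k)^{k-1} = \frac{e^{zU_j}}{z}. \]
Taking $z=\zeta$ shows that the graphs with marked root sum to $\gamma_je^{\zeta U_j}$.

In any other graph, one edge at the root leads towards the marked vertex. Say it has degree $m$ over $\widetilde D_i$, has flag $\xi$ at the root, and ends over $p_{j'}$. The factor at its far end is \eqref{eqn: root} evaluated at $\zeta=-\xi$. So the part of the graph beyond this edge sums to $S_{j'}^\gamma(-\xi)$. Taking $z=\zeta+\xi$, we obtain
\[ S_j^\gamma = e^{\zeta U_j}\Big(\gamma_j+\sum_{i,m}\frac{\zeta\xi}{\zeta+\xi}\,e^{\xi U_j}\,\varepsilon_j\,E_i(m)\,Q_i^m\,S^\gamma_{j'}(-\xi)\Big), \]
where $i\in\{j,j+1\}$. Both conditions for admissibility can be read off from this formula.

To first order in $\zeta$, rooting a vertex multiplies its factor by $\zeta\varepsilon_j(\xi_1+\cdots+\xi_k)$. Summing over the vertices above $p_j$ gives $\zeta\ell_j(\lambda_jd_{j+1}-\lambda_{j+1}d_j)$. So the coefficient of $\zeta$ in $S_j^\gamma$ is
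\[ \ell_j\sum_{\bd}(\lambda_jd_{j+1}-\lambda_{j+1}d_j)\,(\gamma\cdot\bd)\,\mathrm{N}(\bd)\,Q^{\bd}. \]
Now apply Lemma~\ref{lem: localisation}.
\end{proof}

\subsection{A hypergeometric system}
Let $\Omega$ be the $\KK$-vector space with basis the forms
\[ \eta_n=\frac{y^n\,dy}{y(1-y)}, \qquad n\in\Z. \]
Write $(z)_n=\Gamma(z+n)/\Gamma(z)$. For $0\leq j\leq r$ define a linear map $\Omega\to\KK(\zeta)$ by
\[ \langle\eta_n\rangle_j=\lambda_{j+1}\,\frac{(\zeta\lambda_j)_n}{(\zeta\lambda_{j+1})_n}. \]
This is a normalised formal version of the Euler integral $\int_0^1y^{\zeta\lambda_j}(1-y)^{\zeta\ell_j}\eta_n$. Its values are regular at $0$ and $\infty$. Their poles are simple and lie among $m/\lambda_j$ and $-m/\lambda_{j+1}$ for $m\geq1$.

For now let $u_1,\ldots,u_r$ be independent variables. Introduce co-ordinates $y_0,\ldots,y_r$ related by $y_i=u_iy_{i-1}$. Choose $\alpha_0,\ldots,\alpha_{r+1}\in\KK$ and put $b_j=\alpha_{j+1}-\alpha_j$. Define
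\begin{align*}
R_j&=\sum_{k>j}\ell_k\log(1-y_k)+\sum_{k<j}\ell_k\log(1-y_k^{-1}),\\
Y_j&=\sum_{k>j}b_k\log(1-y_k)+\sum_{k<j}b_k\log(1-y_k^{-1}).
\end{align*}
In the co-ordinate $y=y_j$ these lie in $\KK[y^{\pm1}][[u]]$ and vanish at $u=0$. The form
\[ \varphi=\alpha_j\,d\log y_j+b_j\,d\log(1-y_j)+dY_j=\alpha_j\eta_0-\alpha_{j+1}\eta_1+dY_j \]
does not depend on $j$, because $d\log(1-y)=d\log y+d\log(1-y^{-1})$. Using the co-ordinate $y_j$, set
\[ I_j=\langle e^{\zeta R_j}\varphi\rangle_j\in\KK(\zeta)[[u]]. \]

\begin{proposition}\label{prop: B side}
The system $(I_j)$ is admissible, with parameters $u_i$ and exponents independent of $\alpha$.
\end{proposition}

\begin{proof}
\emph{Behaviour at infinity.} Fix $j$. Put $J(\eta)=\langle e^{\zeta R_j}\eta\rangle_j$ for $\eta\in\Omega[[u]]$, and let $\theta=\lambda_j\eta_0-\lambda_{j+1}\eta_1+dR_j$. From the identity $(n+\zeta\lambda_j)\langle\eta_n\rangle_j=(n+\zeta\lambda_{j+1})\langle\eta_{n+1}\rangle_j$ we get the integration by parts formula
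\[ J(dg+\zeta g\theta)=0 \qquad\text{for } g\in\KK[y^{\pm1}][[u]]. \]
At $u=0$ we have $\theta=(\lambda_j-\lambda_{j+1}y)\eta_0$, while $d\log y=(1-y)\eta_0$. Since $\lambda_j\neq\lambda_{j+1}$, we can solve
\[ \eta=h\,d\log y+g\theta, \qquad h\in\KK[[u]], \quad g\in\KK[y^{\pm1}][[u]], \]
order by order for any $\eta$. Then $J(\eta)=hJ(d\log y)-\zeta^{-1}J(dg)$.

The terms of degree $k$ in any $J(\eta)$ have a pole of order at most $k$ at infinity. So we may iterate this identity, and the remainders tend to zero $\zeta^{-1}$-adically in each degree. The series $J(d\log y)=\ell_j+O(u)$ is invertible. We conclude that $J(\eta)/J(d\log y)$ is regular at infinity for every $\eta$.

Let $\vartheta=\sum u_i\partial_{u_i}$, taken at fixed $y_j$. Then $\vartheta J(d\log y)=\zeta J((\vartheta R_j)\,d\log y)$. Hence $\log(J(d\log y)/\ell_j)$ has at most a simple pole at infinity, with polar part $\zeta U_j'$ say. It follows that $e^{-\zeta U'_j}J(\eta)$ is regular at infinity for every $\eta$, and in particular for $\eta=\varphi$.

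\emph{Residues.} Let $\zeta_0=m/\lambda_i$ and let $a,c$ be as in \eqref{eqn: edge}. Write $\CT[g\,d\log y]$ for the constant term of $g$. For $\eta\in\Omega$ we claim that
\begin{align}
\label{eqn: R1} \Res_{\zeta=\zeta_0}\langle\eta\rangle_i&=\frac{m\lambda_{i+1}\ell_i}{\lambda_i^2}\binom{c-1}{m-1}\CT\big[y^m(1-y)^{\zeta_0\ell_i}\eta\big],\\
\label{eqn: R2} \CT\big[y^m(1-y^{-1})^{\zeta_0\ell_{i-1}}\eta\big]&=-\frac{1}{\lambda_i}\binom{a-1}{m-1}\langle\eta\rangle_{i-1}\big|_{\zeta=\zeta_0}.
\end{align}
We expand in powers of $y$ in the first line and of $y^{-1}$ in the second. Note that $\zeta_0\ell_i=c-m$ and $\zeta_0\ell_{i-1}=m-a$.

In \eqref{eqn: R1} take $\eta=\eta_{-m-k}$. Both sides vanish for $k<0$. For $k\geq0$ the constant term is $(m+1-c)_k/k!$, and the residue is
\[ \frac{\lambda_{i+1}}{\lambda_i}\cdot\frac{(-1)^m(1-c)_m}{(m-1)!}\cdot\frac{(m+1-c)_k}{k!}. \]
In \eqref{eqn: R2} take $\eta=\eta_{1-m+k}$. Again both sides vanish for $k<0$. For $k\geq0$ both equal $-(a+1-m)_k/k!$. This proves the claim.

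We now have $y_i^m=u_i^my_{i-1}^m$ and
\[ (1-y_i)^{\zeta_0\ell_i}e^{\zeta_0R_i}\varphi=(1-y_{i-1}^{-1})^{\zeta_0\ell_{i-1}}e^{\zeta_0R_{i-1}}\varphi. \]
On both sides the expansion is in the $y_k$ for $k\geq i$ and the $y_k^{-1}$ for $k<i$. Combining \eqref{eqn: R1} and \eqref{eqn: R2} gives
\[ \Res_{\zeta=\zeta_0}I_i=-\frac{m\lambda_{i+1}\ell_i}{\lambda_i^3}\binom{a-1}{m-1}\binom{c-1}{m-1}u_i^m\,I_{i-1}(\zeta_0), \]
which is \eqref{eqn: recursion}. The series $I_0$ has no poles at $m/\lambda_0$, as it involves only $\eta_n$ with $n\geq0$.

For the remaining poles, reverse the chain: replace $j$ by $r-j$, $\lambda_i$ by $-\lambda_{r+1-i}$ and $y$ by $y^{-1}$. This sends $\eta_n$ to $\eta_{1-n}$ and changes every bracket by the sign $-1$. Up to re-indexing it preserves $\ell_j$, $\varepsilon_j$, $E_i(m)$, $R_j$ and the shape of $\varphi$. So the other half of the pole condition follows from the half just proved.
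\end{proof}

\begin{lemma}\label{lem: expansion}
For $0\leq k<l\leq r$ let $P_{kl}=-(b_k\ell_l-b_l\ell_k)\log(1-u_{k+1}\cdots u_l)$, and put $P_i=\sum_{k<i\leq l}P_{kl}$. Then
\[ I_j=(\alpha_j\lambda_{j+1}-\alpha_{j+1}\lambda_j)+\zeta\,(\lambda_jP_{j+1}-\lambda_{j+1}P_j)+O(\zeta^2). \]
\end{lemma}

\begin{proof}
The bracket of $\alpha_j\eta_0-\alpha_{j+1}\eta_1$ is exactly $\alpha_j\lambda_{j+1}-\alpha_{j+1}\lambda_j$, and $\langle d\log y\rangle_j=\ell_j$. Write $\lambda^{(n)}=\lambda_j$ for $n>0$ and $\lambda^{(n)}=\lambda_{j+1}$ for $n<0$. For $n\neq0$ the definition gives
\[ \langle y^n\,d\log y\rangle_j=\zeta\,\ell_j\lambda^{(n)}/n+O(\zeta^2), \qquad \langle y^n\,d\log(1-y)\rangle_j=-\lambda^{(n)}+O(\zeta). \]
Split $R_j=R^++R^-$ and $Y_j=Y^++Y^-$ into positive and negative powers of $y$. The coefficient of $\zeta$ in $\langle dY_j\rangle_j+\zeta\langle R_j\varphi\rangle_j$ is then
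\[ \lambda_j(\ell_jY^+-b_jR^+)|_{y=1}+\lambda_{j+1}(\ell_jY^--b_jR^-)|_{y=1}+\ell_j\CT[R_j\,dY_j]. \]
For $k<j<l$ we have $\CT[\log(1-y_k^{-1})\,d\log(1-y_l)]=-\log(1-y_l/y_k)$, and exchanging the two logarithms changes the sign. So the coefficient equals
\[ \lambda_j\sum_{l>j}P_{jl}-\lambda_{j+1}\sum_{k<j}P_{kj}-\ell_j\sum_{k<j<l}P_{kl}=\lambda_jP_{j+1}-\lambda_{j+1}P_j. \qedhere \]
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem~\ref{thm: C}]
We make two choices of $\alpha$. Taking all $\alpha_j=1$ gives a system with $I_j^{\ell}=\ell_j+O(\zeta^2)$.

For the second choice, let $\alpha$ be the additive map from the character lattice to $\KK$ with $\alpha(\lambda_0)=1/\lambda_1$ and $\alpha(\lambda_1)=0$. Then $\alpha(v)v'-\alpha(v')v=v\wedge v'$ for all characters $v,v'$, since both sides are alternating and they agree on a basis. Take $\alpha_j=\alpha(\lambda_j)$. By Lemma~\ref{lem: expansion} we obtain a system with $I_j^{1}=1+\zeta\delta_j+O(\zeta^2)$, where
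\[ \delta_j=\lambda_jP_{j+1}-\lambda_{j+1}P_j, \qquad P_i=-\sum_{k<i\leq l}(\ell_k\wedge\ell_l)\log(1-u_{k+1}\cdots u_l). \]

Let $U_j$ and $U'_j$ be the exponents in Propositions~\ref{prop: A side} and \ref{prop: B side}. Identify $\KK[[Q]]$ with $\KK[[u]]$ by the invertible change of variables
\[ Q_i\exp\big((U_{i-1}-U_i)/\lambda_i\big)=u_i\exp\big((U'_{i-1}-U'_i)/\lambda_i\big). \]
Lemma~\ref{lem: uniqueness} gives $S_j^\gamma=e^{\zeta(U_j-U'_j)}I_j^\gamma$ for both $\gamma=1$ and $\gamma=\ell$. We compare the coefficients of $\zeta$.

For $\gamma=1$ we find $U'_j-U_j=\delta_j$. By \eqref{eqn: weights} we have $\delta_i-\delta_{i-1}=\lambda_i(P_{i-1}+s_iP_i+P_{i+1})$. So the change of variables is
\[ u_i=Q_i\exp(P_{i-1}+s_iP_i+P_{i+1}). \]
For $\gamma=\ell$ we then find
\[ \lambda_j\log\Phi_{j+1}-\lambda_{j+1}\log\Phi_j=\lambda_jP_{j+1}-\lambda_{j+1}P_j. \]
Since $\log\Phi_0=P_0=0$, induction gives $\log\Phi_i=P_i$ for all $i$. This proves \eqref{eqn: system}. The solution is unique because \eqref{eqn: system} expresses each coefficient of $\Phi_i$ in terms of coefficients of lower degree.
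\end{proof}

\section{The plane cubic and geometric applications}\label{sec: plane}

\noindent We specialise to $X=\PP^2$. Here $s_i=1$ and $\ell_j\wedge\ell_k=3\chi(k-j)$.

\subsection{Closed formula and conjectures}

\begin{proof}[Proof of Theorem~\ref{thm: D}]
Each $\Phi_i$ has finitely many monomials in each total degree, so we may set $Q_{i+3}=Q_i$. Summing over the deck translates of each lifted degree shows that $\log\Phi_i$ becomes $\sum d_i\Cord(d_0,d_1,d_2)Q_0^{d_0}Q_1^{d_1}Q_2^{d_2}$.

Put $\Phi=\Phi_0\Phi_1\Phi_2$. In this product, each interval of length $m$ occurs $m$ times up to translation by $3$. So \eqref{eqn: system} gives
\[ u_i=Q_i\,\Phi(u), \qquad \Phi(u)=\prod_{j=0}^2\prod_{m\geq1}(1-u_{j+1}\cdots u_{j+m})^{-3m\chi(m)}. \]
Write $Q_i=tz_i$ and $u_i=vz_i$, so that $v=t\Phi(vz)$. Lagrange inversion gives $[t^d]\log\Phi=d^{-1}[v^d]\Phi(vz)^d$. The left-hand side is $\sum d\,\Cord(d_0,d_1,d_2)z_0^{d_0}z_1^{d_1}z_2^{d_2}$. This proves \eqref{eqn: closed}.

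With one variable, \eqref{eqn: closed} reads $\Cord(d,0,0)=d^{-2}[u^d](1-u)^{-3d}=d^{-2}\binom{4d-1}{d}$. With two variables, and $w=3d$, it reads
\[ d^2\,\Cord(d_1,d_2,0)=[u^{d_1}v^{d_2}]\,\frac{(1-uv)^{2w}}{(1-u)^w(1-v)^w}. \]
Treat $w$ as an indeterminate. The Pfaff--Saalsch\"utz summation gives
\[ [u^iv^j]\,\frac{(1-uv)^{2w-1}}{(1-u)^w(1-v)^w}=\frac{(w)_i(w)_j}{i!\,j!}\sum_{k\geq0}\frac{(-i)_k(-j)_k(1-2w)_k}{k!\,(1-w-i)_k(1-w-j)_k}=\frac{(w-j)_i\,(w-i)_j}{i!\,j!}. \]
Multiply by $1-uv$, and put $A=w+d_1-d_2-1$ and $B=w+d_2-d_1-1$. The coefficient we want is
\[ \binom{A}{d_1}\binom{B}{d_2}-\binom{A}{d_1-1}\binom{B}{d_2-1}=\frac{w(w-d)}{d_1d_2}\binom{A}{d_1-1}\binom{B}{d_2-1}. \]
Setting $w=3d$ proves \eqref{eqn: two lines}.

By \eqref{eqn: system} and induction on the degree, each $\Phi_i$ has integer coefficients and constant term $1$. So $Q_j\partial_{Q_j}\log\Phi_i$ has integer coefficients. That is, $d_id_j\Cord(d_0,d_1,d_2)\in\Z$ for all $i,j$. This gives the integrality in \eqref{eqn: integrality}. Non-negativity is Theorem~\ref{thm: B}(2).
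\end{proof}

\begin{example}
Formula \eqref{eqn: closed} gives
\[ \Cord(1,1,1)=\frac{243}{9}=27, \qquad \Cord(2,1,1)=\frac{3072}{16}=192, \qquad \Cord(2,2,2)=\frac{610173}{36}=\frac{67797}{4}. \]
These agree with the computer calculations of \cite[\S 5.4]{BN}, where the middle value appears as the unordered contribution $3\cdot192$.
\end{example}

\subsection{Degenerations of embedded curves}
Let $\Ecal\subseteq\PP^2\times\Aaff^1$ be a family of cubics with smooth total space, smooth general fibre $E$ and central fibre $\Delta$. The schemes $\Zup$ form a proper family of zero schemes of a fixed bundle. So the decomposition by lifted degree extends to the nearby fibres. By conservation of number, the maps tangent to $E$ whose limit has lifted degree $\bd$ contribute $\Cnt(\bd)$ in total.

\begin{proposition}\label{prop: coprime}
Suppose that $d=\sum d_i$ and $\sum id_i$ are coprime. Then every map maximally tangent to $E$ whose limit has lifted degree $\bd$ is the normalisation of an integral curve of degree $d$. These maps form a finite open subscheme of $\Zup$ of length $\Cnt(\bd)$.
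\end{proposition}

\begin{proof}
Spread such a map $f$ out over a small disc, after a base change of order $k$. Let $W$ be an analytic neighbourhood of $\Delta$ which deformation retracts onto it. The family of maps lifts to the universal cover $\widetilde W$. Let $\widetilde\Ecal$ be the preimage of $\Ecal$ over the original disc. It is a smooth surface in which the $\widetilde D_i$ form a chain of $(-2)$-curves. The marking pushes forward to a divisor $P$ on $\widetilde\Ecal$.

Since $E$ contains no rational curves, Lemma~\ref{lem: horizontal} shows that each non-contracted component of the general source curve meets $E$ at one point, and is joined to $x$ through contracted components. Take the reduced image of such a component in $\widetilde W$. Let its limit be $\sum d'_i\widetilde D_i$, and put $d'=\sum d'_i$. This is also the degree of the reduced image in $\PP^2$, because the normalisation of that curve lifts to $\widetilde W$.

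Push this family of curves forward to the original disc. We get a divisor whose restriction to $\widetilde\Ecal$ is $3d'P+\sum v_i\widetilde D_i$, with finitely many non-zero $v_i$. Intersecting with $\widetilde D_i$ gives
\[ k(d'_{i-1}+d'_i+d'_{i+1})=3d'(P\cdot\widetilde D_i)+v_{i-1}-2v_i+v_{i+1}. \]
Multiply by $i$ and sum. The $v_i$ cancel, leaving
\[ \frac{\sum id'_i}{d'}=\frac1k\sum i\,(P\cdot\widetilde D_i). \]
The right-hand side does not depend on the component, so it also equals $(\sum id_i)/d$. Coprimality forces $d'=d$. Hence there is one non-contracted component and it maps birationally. By stability there are no other components.

There are only finitely many such curves. Otherwise $\PP^2\setminus E$ would be dominated by a family of affine lines, which is impossible as it has logarithmic Kodaira dimension zero. Finally $\Kup(\PP^2)$ is smooth, so the localised Euler class at an isolated zero is the length of that zero.
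\end{proof}

In degree $4$, the information missing from \cite[\S 5.6]{BN} is the behaviour of the cubics tangent at a flex. This can be found directly.

\begin{proposition}\label{prop: quartics}
The $2178$ rational quartics maximally tangent to $E$ have limits with the following unordered multi-degrees.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Multi-degree} & $(4,0,0)$ & $(3,1,0)$ & $(2,2,0)$ & $(2,1,1)$\\
\hline
\textbf{Quartics} & $189$ & $936$ & $504$ & $549$\\
\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
We recall the other components of the general fibre from \cite[\S 5.6]{BN}, which draws on \cite{Tak,GPS,CvGKT}. There are $9$ families of quadruple covers of flex lines, each contributing $35/16$. There are $27$ families of double covers of conics, each contributing $9/4$. Of these conics, $9$ tend to double lines and $18$ to line pairs. Finally, each flex supports two rational tangent cubics, and the union of either one with the flex line contributes $3$.

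The tangent space to the $\mathrm{GL}_3$-orbit of $z_0z_1z_2$ is spanned by the cubic monomials other than the $z_i^3$. So over $\mathbb{C}[[t]]$ we can put $\Ecal$ in the form $z_0z_1z_2+\sum a_i(t)z_i^3$. As $\Ecal$ is smooth, each $a_i$ has a simple zero. Rescaling the co-ordinates, we may assume that $E$ has equation
\[ G=z_0^3+z_1^3+z_2^3-3\psi z_0z_1z_2, \qquad \psi\to\infty. \]
By symmetry it suffices to consider the flex $[0,1,-1]$. Its tangent line $L=\psi z_0+z_1+z_2$ tends to $z_0=0$. The cubic $G-hL^3$ is singular at $[z,1,1]$ when
\[ z^2+\psi^2z-2\psi=0, \qquad h=\frac{1-\psi z}{(2+\psi z)^2}. \]
Both resulting cubics meet $E$ only at the flex and are smooth there. So they are irreducible, and are the two rational tangent cubics.

For the root $z\sim2/\psi$ we have $h\to-1/16$, and the cubic tends to $z_0^3=0$. For the root $z\sim-\psi^2$ we have $h\sim\psi^{-3}$, and the cubic tends to $\Delta$. Thus $9$ of the reducible quartics tend to multi-degree $(4,0,0)$ and $9$ tend to $(2,1,1)$. Subtracting from the unordered contributions given by Theorem~\ref{thm: D} leaves
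\[ \tfrac{4095}{16}-9\cdot\tfrac{35}{16}-9\cdot\tfrac94-9\cdot3=189, \qquad 936, \qquad \tfrac{1089}{2}-18\cdot\tfrac94=504, \qquad 576-9\cdot3=549. \qedhere \]
\end{proof}

\end{document}
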